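# Integrable discretizations for the short wave model of the Camassa–Holm equation that converge uniformly for all time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integrable semi-discrete and fully discrete analogues of the short wave model of the Camassa–Holm equation (SCHE) are extended to arbitrary step sizes and solved for general data. The error is bounded by a constant times the sum of the cubes of the steps, and the constant does not depend on the number of steps. On graded meshes this gives convergence that is uniform on the whole space–time plane, with any prescribed order. The result covers all smooth periodic data with positive momentum, as well as periodic data with cusps and $N$-cuspons. The cubic bound is sharp. A determinant formula for the lattice solution is also given.

## 1. Introduction

This paper deals with the accuracy of integrable discretizations of the equation
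$$w_{txx}-2w_x+2w_xw_{xx}+ww_{xxx}=0,\tag{1}$$
the short wave model of the Camassa–Holm equation (SCHE). Any nonzero dispersion coefficient can be scaled to the value in (1). A hodograph transformation links (1) to the sinh-Gordon equation [2], and its $N$-cuspon solutions were found by Matsuno [3].

Feng, Maruno and Ohta [1] obtained semi-discrete and fully discrete analogues of (1) with constant lattice parameters, together with their $N$-cuspon solutions. Recent work has produced a semi-discrete two-component Hunter–Saxton equation [4], a fully discrete Camassa–Holm equation [5], and fully discrete two-component systems with Lax pairs [6]. These papers give soliton solutions and continuum limits of the equations. We know of no published error estimate for general data for any of these schemes.

For Hirota's discrete sine-Gordon equation, Bobenko, Matthes and Suris [7] proved convergence on bounded domains by Gronwall estimates. For other equations and schemes, there are bounds linear in time from explicit formulas [8], and bounds uniform in time from dispersive decay [9].

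We allow arbitrary small steps $a_k=y_{k+1}-y_k$ and $b_l=s_{l+1}-s_l$ in the hodograph variables $(y,s)$. Our main result is
$$|x_{k,l}-x(y_k,s_l)|+|w_{k,l}-w(y_k,s_l)|\le C\Big(\sum_i|a_i|^3+\sum_j|b_j|^3\Big).\tag{2}$$
The sums run over the steps from $(0,0)$ to $(k,l)$, and $C$ is independent of $k$, $l$ and the mesh. No decay or smallness of the solution is needed. The discrete initial data are computed from the continuous ones by Darboux transformations. There are three consequences.

- The fully discrete scheme of [1] converges with second order, also through cusps. Its error grows at most linearly for all time.
- If the steps decrease slowly, the error is $O(h^2)$ on the entire plane, where $h$ is the largest step. There is no phase drift, even for periodic solutions.
- Subdividing the steps turns $O(h^2)$ into $O(h^{2n})$ for any $n$.

The proof combines several known ideas. Bäcklund transformations were read as lattice equations by Levi and Benguria [10]. Comparing a flow with commuting approximate flows is the method of Killip and Vişan [11]. Our a priori bounds use the generalized reflection coefficient of Rybkin and Remling [12] and the trace formulas of Gesztesy, Holden, Simon and Zhao [13]. The subdivision is Yoshida's [14].

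Section 2 links the SCHE to two Schrödinger operators and describes the solutions we treat. Sections 3 and 4 construct the semi-discrete and fully discrete systems and their solutions. Section 5 proves convergence, and section 6 contains concluding remarks.

## 2. The connection with two Schrödinger operators, and admissible solutions

### 2.1. Parametric form and Lax pair

We use the parametric form
$$\psi_{yy}=V\psi,\qquad \psi_{ss}=w\psi,\qquad \psi\psi_{ys}-\psi_y\psi_s=\psi^4-1,\qquad dx=2\psi^2dy+w\,ds,\tag{3}$$
and write $q=\psi_s$. In the notation of [1], $\psi=f/g$. At a zero of $\psi$ we have $\psi_yq=1$. The zeros are therefore nowhere dense, and identities may be divided by $\psi$. Differentiating the third equation gives
$$V_s=4\psi\psi_y,\qquad w_y=4\psi q,\qquad q_{yy}=Vq+4\psi^2\psi_y.\tag{4}$$

Put $t=s$. Where $\psi\ne0$ we find
$$w_x=2q/\psi,\qquad 1-w_{xx}=\psi^{-4},\qquad w_{tx}+ww_{xx}+\tfrac12w_x^2=2w.$$
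The $x$-derivative of the last equation is (1). The zeros of $\psi$ are the cusps.

A real smooth solution $u=(x,\psi,V,w)$ of (3) on $\mathbb R^2$ is called *bounded* if $\psi,V,w$ and all their derivatives are bounded. We write $\|\cdot\|$ for the supremum norm.

For a bounded solution, **all these bounds are controlled by the numbers $\|\partial_y^nV\|$ and $\|\partial_s^nw\|$.** To see this, let $M=\|\psi\|$. Landau's inequality $\|F'\|^2\le2\|F\|\|F''\|$, with (3) and (4), gives
$$\|\psi_y\|,\ \|q\|\le CM,\qquad \|q_y\|\le C(M+M^2).$$
The third equation of (3) then gives $M^4\le1+C(M^2+M^3)$, which bounds $M$. By (3) and (4), every remaining derivative is a polynomial in $\psi,\psi_y,q,q_y,\partial_y^nV,\partial_s^nw$.

The same equation gives $1\le C(|\psi|+|\psi_y|)$. Since $\psi_{yy}=V\psi$ with $V$ bounded, it follows that
$$\int_y^{y+1}\psi^2\,dy\ge c>0\tag{5}$$
everywhere.

For $\lambda\neq0$, the linear system
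$$\beta_{yy}=(V+\lambda)\beta,\qquad \beta_s=\lambda^{-1}\psi\alpha,\qquad \alpha=\psi\beta_y-\psi_y\beta\tag{6}$$
is compatible because $V_s=2(\psi^2)_y$. Its solutions, the *wave functions*, form a two-dimensional space. They satisfy
$$\begin{pmatrix}\alpha\\ \alpha_s\end{pmatrix}=\Gamma\begin{pmatrix}\beta\\ \beta_y\end{pmatrix},\qquad \Gamma=\begin{pmatrix}-\psi_y&\psi\\ \psi^3-q_y&q\end{pmatrix},\qquad\det\Gamma=-1,\tag{7}$$
and consequently
$$\alpha_{ss}=(w+\lambda^{-1})\alpha,\qquad\alpha_y=\lambda\psi\beta,\qquad\beta=\psi\alpha_s-q\alpha.$$
So, apart from the definition of $x$, everything is invariant under the *mirror symmetry*
$$y\leftrightarrow s,\qquad V\leftrightarrow w,\qquad \alpha\leftrightarrow\beta,\qquad\lambda\leftrightarrow\lambda^{-1}.$$

### 2.2. Weyl solutions

Let $u$ be bounded, $a\ne0$ and $a^2\|V\|\le\frac12$. We solve $\sigma_y+\sigma^2=V+a^{-2}$ in the form $\sigma=-1/a-r/2$. For bounded $r$ this is equivalent to either of
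$$r=aV+\tfrac a2r_y-\tfrac a4r^2,\qquad r(y,s)=2a\int_0^\infty e^{-2\eta}\big(V-\tfrac14r^2\big)(y+a\eta,s)\,d\eta.\tag{8}$$
The integral is a contraction with constant $\frac12$ on the ball $\|r\|\le1/|a|$, so there is exactly one solution in that ball.

The same estimate, applied to difference quotients, shows that $r$ is smooth and that $r$ and each of its derivatives are $O(a)$. Iterating the first equation of (8) expands $r$ to all orders in $a$. The coefficients are differential polynomials in $V$, and the expansion may be differentiated. All constants depend only on the bounds for $u$.

Put $\tilde\psi=a(\psi_y-\sigma\psi)=\psi+a\psi_y+\frac a2r\psi$. Then
$$\psi_y=\sigma\psi+\tilde\psi/a,\qquad\tilde\psi_y=-\sigma\tilde\psi-\psi/a,\qquad a(\psi\tilde\psi)_y=\tilde\psi^2-\psi^2.\tag{9}$$
The solution $\exp\int\sigma\,dy$ decays as $ay\to+\infty$. The $s$-evolution in (6) has bounded coefficients, so it preserves this decay. Hence there is a wave function at $\lambda=a^{-2}$ with
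$$\beta_y=\sigma\beta,\qquad\beta_s=-a\psi\tilde\psi\beta,\qquad\text{so that}\qquad\sigma_s=\psi^2-\tilde\psi^2.\tag{10}$$

The mirror construction gives a solution $\omega=-1/b-v/2$ of $\omega_s+\omega^2=w+b^{-2}$, and a function $\hat\psi=b(q-\omega\psi)$. It also gives a wave function at $\lambda=b^2$ with
$$\alpha_s=\omega\alpha,\qquad\alpha_y=-b\psi\hat\psi\alpha.\tag{11}$$

Let $H_y=-\partial_y^2+V$ and $H_s=-\partial_s^2+w$, acting on horizontal and vertical lines. Recall that $-\lambda$ is in the resolvent set of $H_y$ exactly when $\beta_{yy}=(V+\lambda)\beta$ has an exponential dichotomy [15]. The two decaying solutions are the Weyl solutions $\beta_\pm$. We put $\sigma_\pm=\beta_{\pm,y}/\beta_\pm$ and define $\omega_\pm$ in the same way for $H_s$.

Since $\hat\psi=\psi+O(b)$, (5) shows that for small $|b|$ the wave function (11) also decays exponentially as $by\to+\infty$. Taking both signs of $b$ gives a dichotomy in $y$ at $\lambda=b^2$. Analytic continuation in $\lambda$ then yields the following.

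**Lemma 1.** *The operator $H_y$ has no spectrum in some interval $(-b_0^2,0)$. For $\lambda\in(0,b_0^2)$ and for all nonreal $\lambda$, a wave function decays as $y\to\pm\infty$ if and only if it decays as $s\to\pm\infty$.*

### 2.3. The reflection coefficient

Following [12], define for almost every real $E$
$$R(E)=\left|\frac{\sigma_+-\overline{\sigma_-}}{\sigma_+-\sigma_-}\right|_{\lambda=-E-i0}\in[0,1].\tag{12}$$
This expression is unchanged when $\sigma_+$ and $\sigma_-$ undergo the same real Möbius transformation. This gives an **invariance principle**.

Suppose a matrix carries the vectors $(\beta,\beta_y)$ of one Schrödinger equation to those of another. Suppose it is holomorphic in $\lambda\ne0$ and real for real $\lambda$. Suppose also that it and its inverse are bounded in $y$, except at finitely many real $\lambda$. Then Weyl solutions and dichotomies correspond. The two operators have the same $R$, and the same spectrum away from $0$ and the exceptional points.

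In particular $R$ does not depend on $(y,s)$, so the initial data determine it. By Lemma 1 and (7), the reflection coefficient of $H_s$ is $R(1/E)$.

Next we bound $V$ in terms of $R$. Suppose $H_y\ge E_0$ with $E_0\le0$, and $\int_0^\infty E^nR\,dE<\infty$ for all $n\ge0$. The diagonal Green function $G=1/(\sigma_--\sigma_+)$ is a Herglotz function of $E=-\lambda$. Let $\pi\xi(E)$ be its boundary argument. The exponential representation [13] reads
$$\ln\big(2\sqrt\lambda\,G\big)=\int_{E_0}^\infty\frac{\xi(E)-\frac12\mathbf 1_{E>0}}{E+\lambda}\,dE.\tag{13}$$
Since $\sigma_+-\sigma_-$ and $\sigma_+-\overline{\sigma_-}$ have the same real part,
$$|\xi-\tfrac12|\le\tfrac12|\cos\pi\xi|\le\tfrac12R.$$
So each coefficient in the expansion of (13) as $\lambda\to+\infty$ is bounded in terms of $E_0$ and $R$.

By (8), the coefficient of $\lambda^{-n}$ equals $-2\cdot4^{-n}\partial_y^{2n-2}V$ plus a polynomial in derivatives of $V$ of order at most $2n-4$. Induction, with Landau's inequality for the odd derivatives, proves the following.

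**Lemma 2.** *Under these assumptions, each $\|\partial_y^nV\|$ is bounded in terms of $n$, $E_0$ and $R$.*

### 2.4. Admissible solutions

We call a bounded solution *admissible* if
$$\int_0^\infty(E^n+E^{-n})R(E)\,dE<\infty\qquad\text{for all }n.\tag{14}$$

**Periodic data.** Let $V_0$ be smooth with period $P$. Let $\psi_0,q_0$ be smooth and both periodic or both antiperiodic, with
$$\psi_0''=V_0\psi_0,\qquad\psi_0q_0'-\psi_0'q_0=\psi_0^4-1,\qquad\int_0^P\psi_0q_0\,dy=0.\tag{15}$$
Zeros of $\psi_0$, that is cusps, are allowed. Every smooth periodic profile $w_0(x)$ with momentum $m_0=1-w_0''>0$ gives such data through
$$dy=\tfrac12m_0^{1/2}dx,\qquad\psi_0=m_0^{-1/4},\qquad q_0=\tfrac12\psi_0w_0'.$$

Solve $\psi_s=q$, $q_s=w\psi$, where $w$ is defined by
$$w_y=4\psi q-\frac4P\int_0^P\psi q\,dy,\qquad\int_0^P(q^2+w\psi^2)\,dy=0.$$
The second condition fixes the additive constant in $w_0$. This is no restriction, because (1) is invariant under $w(x,t)\mapsto w(x-ct,t)+c$.

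This is a locally Lipschitz differential equation in each space $C^n$. It preserves $\int\psi q=0$, and hence $\int\psi^2$ and $\int q^2$. These bound $\|w\|$. Since $w$ is one derivative smoother than $\psi q$, the solution is global in every $C^n$.

Direct differentiation gives $(\psi q_y-\psi_yq-\psi^4)_s=0$. With $V=V_0+4\int_0^s\psi\psi_y\,ds$, the function $e=\psi_{yy}-V\psi$ satisfies $e_{ss}=we$. By (15), $e=e_s=0$ at $s=0$. Thus (3) holds.

For a periodic potential, $R=0$ on the bands and $R=1$ in the gaps. For a smooth one, the gap lengths decay faster than any power [16]. The invariance principle and Lemma 2 therefore bound $\partial_y^nV$ for all $s$. The conserved integrals, with (3) and (4), then bound $\psi,\psi_y,q,q_y$.

It remains to bound $\partial_s^nw$, which we do by induction. We have
$$\partial_y\partial_s^nw=2\partial_s^{n+1}\psi^2,\qquad\int_0^P\partial_s^{n+2}\psi^2\,dy=0.$$
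Both $\partial_s^{n+1}\psi^2$ and $\partial_s^{n+2}\psi^2-2\psi^2\partial_s^nw$ are polynomials in $\psi$, $q$ and $\partial_s^jw$ with $j<n$. The first identity bounds the oscillation of $\partial_s^nw$ in $y$, and the second bounds its weighted mean. So the solution is bounded.

Finally, $0$ is in the spectrum of $H_y$. By Lemma 1 it is the lower end of a band. Hence $R(E)=0$ for small $E>0$, and (14) holds.

**Decaying data.** Let $u$ be bounded, with $V(\cdot,0)$ a Schwartz function. Then $R$ is the modulus of the usual reflection coefficient, which decays rapidly at infinity. Moreover the Jost solutions are holomorphic in $b=\sqrt\lambda$ for $\operatorname{Re}b>0$ and smooth up to the imaginary axis [17].

By section 2.2 and Lemma 1, $1/\omega_\pm\sim F(\pm b)$ as $b\downarrow0$, where $F(b)=-b+\cdots$ is one real formal series. By (7) and the smoothness just recalled, these expansions also hold on the imaginary axis, where $\bar b=-b$. There
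$$1/\omega_+-1/\overline{\omega_-}=O(b^\infty),\qquad 1/\omega_+-1/\omega_-\sim-2b.$$
So $R$ vanishes to infinite order at $E=0$, and (14) holds.

The regular $N$-cuspons of [1,3] belong to this class. There $g$ is a positive sum of exponentials, $f$ is the same sum with signs, and $V=-2(\ln g)_{yy}$.

We have proved the following.

**Proposition 1 (admissible solutions).** *All periodic data (15) generate admissible solutions. Every bounded solution with $V(\cdot,0)$ in the Schwartz class is admissible.*

From now on fix an admissible solution, and a lower bound $E_0\le-1$ for its operators $H_y$ and $H_s$. Let $\mathcal O$ be the set of all bounded solutions with the same $R$ and with $H_y,H_s\ge E_0$. By Lemma 2, its mirror image and section 2.1, **all members of $\mathcal O$ obey the same bounds**. The set $\mathcal O$ is invariant under translations.

Steps will satisfy $0<|a|,|b|\le h_0$, where $h_0<1$ is small in terms of these bounds. All constants are uniform on $\mathcal O$.

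## 3. Integrable semi-discretization with variable steps

For $u\in\mathcal O$ define $A_au=(\tilde x,\tilde\psi,\tilde V,\tilde w)$ by
$$\tilde\psi=a(\psi_y-\sigma\psi),\qquad\tilde V=V-2\sigma_y,\qquad\tilde x=x+2a\psi\tilde\psi,\qquad\tilde w=\tilde x_s.\tag{16}$$
We check that this solves (3). The relations (9) give $\tilde\psi_{yy}=\tilde V\tilde\psi$ and $\tilde x_y=2\tilde\psi^2$. By (10),
$$\tilde q=a\big(q_y-\sigma q-(\psi^2-\tilde\psi^2)\psi\big).$$
With the third equation of (3), this gives
$$\psi\tilde q-q\tilde\psi=a(\psi^2\tilde\psi^2-1).\tag{17}$$
The $s$-derivative of (17) is $\tilde\psi_{ss}=\tilde w\tilde\psi$. Differentiating the second relation of (9) in $s$, we get
$$\tilde\psi\tilde\psi_{ys}-\tilde\psi_y\tilde q=-\sigma_s\tilde\psi^2+(\psi\tilde q-q\tilde\psi)/a=\tilde\psi^4-1.$$
So $A_au$ is a bounded solution. Its values on $s=0$ depend only on those of $x,\psi,q,V,w$ on $s=0$.

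By (9) and (10), wave functions of $u$ are carried to wave functions of $A_au$ by
$$\tilde\beta=a(\beta_y-\sigma\beta),\qquad\tilde\alpha=\alpha+a\lambda\tilde\psi\beta.\tag{18}$$
On $(\beta,\beta_y)$ this is a bounded matrix, polynomial in $\lambda$, with determinant $1-a^2\lambda$. The invariance principle shows that $R$ is preserved.

Apart from $0$, the spectrum of $H_s$ can change only at $-a^2>E_0$, and that of $H_y$ only at $-a^{-2}$. But
$$\tilde H_y+a^{-2}=(\partial_y-\sigma)(\partial_y-\sigma)^*,$$
and this is invertible because $\sigma$ has one sign and is bounded away from zero. Hence **$A_a$ maps $\mathcal O$ into $\mathcal O$**.

Uniqueness in (8) shows that $A_a$ commutes with translations. It also shows that $-\sigma$ is the Riccati solution for $A_au$ with step $-a$. Therefore $A_{-a}=A_a^{-1}$.

Given steps $a_k$, $k\in\mathbb Z$, put $u_0=u$ and $u_{k+1}=A_{a_k}u_k$, and restrict to $y=0$. The result can be summarized as follows.

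**The semi-discrete SCHE with variable steps**
$$\begin{aligned}
x_{k+1}-x_k&=2a_k\psi_k\psi_{k+1},\\
w_{k+1}-w_k&=2a_k(q_k\psi_{k+1}+\psi_kq_{k+1}),\\
\psi_kq_{k+1}-q_k\psi_{k+1}&=a_k(\psi_k^2\psi_{k+1}^2-1),
\end{aligned}\tag{19}$$
together with $\dot x_k=w_k$, $\dot\psi_k=q_k$ and $\dot q_k=w_k\psi_k$.

Where the mesh intervals $\delta_k=x_{k+1}-x_k$ are nonzero, eliminating $q_k/\psi_k$ gives
$$\frac{w_{k+1}-w_k}{\delta_k}-\frac{w_k-w_{k-1}}{\delta_{k-1}}=\frac{\delta_k+\delta_{k-1}}2-\frac{2a_k^2}{\delta_k}-\frac{2a_{k-1}^2}{\delta_{k-1}}.\tag{20}$$
For constant $a_k$, (20) and $\dot\delta_k=w_{k+1}-w_k$ form the semi-discrete SCHE of [1]. The form (19) stays regular when a cusp crosses a mesh point.

## 4. Full discretization with variable steps

### 4.1. The lattice equations

Let $B_b$ be the mirror image of $A_b$, with $\hat x=x+v$. The mirror of (10) gives $\hat x_y=2\hat\psi^2$, and $\hat x_s=w-2\omega_s=\hat w$. As in section 3, $B_b$ maps $\mathcal O$ into itself, commutes with translations, and has inverse $B_{-b}$.

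The Riccati equation and the mirror of (9) read
$$\begin{aligned}
\hat x&=x+v,&\hat w&=-w+2v/b+v^2/2,\\
\hat\psi&=(1+bv/2)\psi+bq,\qquad&b\hat q&=(1+bv/2)\hat\psi-\psi.
\end{aligned}\tag{21}$$

We now prove that $A_aB_b=B_bA_a$. Denote the fields of $A_au$ by the index $1$. Define $\omega_1=-1/b-v_1/2$ and $\hat\psi_1$ by the linear equations
$$\omega_1-\omega=a(\psi\psi_1-\hat\psi\hat\psi_1),\qquad\hat\psi_1=b(q_1-\omega_1\psi_1).\tag{22}$$
Their determinant is $1-ab\hat\psi\psi_1\ge\frac12$, and they give $v_1=O(b)$.

Let $Z=\omega_{1,s}+\omega_1^2-w_1-b^{-2}$. Then $\hat\psi_{1,s}=-\omega_1\hat\psi_1-\psi_1/b-bZ\psi_1$. Subtracting the Riccati equation for $\omega$, and using $w_1-w=2a(\psi\psi_1)_s$, we find
$$Z=-a\big[(\psi\psi_1)_s-(\omega+\omega_1)\psi\psi_1\big]-a\big[(\hat\psi\hat\psi_1)_s+(\omega+\omega_1)\hat\psi\hat\psi_1\big].$$
The first bracket equals $(\hat\psi\psi_1+\psi\hat\psi_1)/b$. The second equals $-(\hat\psi\psi_1+\psi\hat\psi_1)/b-bZ\hat\psi\psi_1$. So $Z=ab\hat\psi\psi_1Z$, and $Z=0$.

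By uniqueness, $\omega_1$ is the Riccati solution for $A_au$, and $\hat\psi_1$ belongs to $B_bA_au$. Substituting $q=\omega\psi+\hat\psi/b$, $q_1=\omega_1\psi_1+\hat\psi_1/b$ and (22) into (17) gives
$$\psi\hat\psi_1-\hat\psi\psi_1=ab(\psi\psi_1\hat\psi\hat\psi_1-1).\tag{23}$$
This is Hirota's integrable lattice equation [18] in its sinh-Gordon form.

Equation (23) is mirror symmetric, and it determines $\hat\psi_1$ wherever $\psi\ne0$. Hence $A_aB_bu$ and $B_bA_au$ have the same $\psi$, and so the same $V$ and $w$. By (22) both have the $x$-component $\hat x+2a\hat\psi\hat\psi_1$. This proves the commutation.

We may therefore define $u_{k,l}\in\mathcal O$ for all $(k,l)\in\mathbb Z^2$ by
$$u_{0,0}=u,\qquad u_{k+1,l}=A_{a_k}u_{k,l},\qquad u_{k,l+1}=B_{b_l}u_{k,l}.$$
The *lattice solution* $(x,w,\psi,q)_{k,l}$ consists of the values of $u_{k,l}$ at the origin. It satisfies the following system.

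**The fully discrete SCHE with variable steps.** Each row satisfies (19). Row $l+1$ is obtained from row $l$ by (21) with $b=b_l$, where
$$v_{k+1}-v_k=2a_k(\hat\psi_k\hat\psi_{k+1}-\psi_k\psi_{k+1}).\tag{24}$$
Since $\hat\psi_k$ is linear in $v_k$, (24) is a linear-fractional recursion.

For constant steps we recover the fully discrete SCHE of [1]. Its first equation is (20). Its second is the $k$-difference of $v/b+v^2/4=(w+\hat w)/2$, by the identity
$$v_{k+1}^2-v_k^2=\hat\delta_k(\hat x_{k+1}+\hat x_k-2x_k)+\delta_k(x_{k+1}+x_k-2\hat x_{k+1}).$$

### 4.2. The determinant solution for general data

Let $k,l\ge0$, and suppose the steps are positive and the numbers
$$(\lambda_1,\dots,\lambda_{k+l})=(a_0^{-2},\dots,a_{k-1}^{-2},b_0^2,\dots,b_{l-1}^2)$$
are distinct. Let $(\alpha_i,\beta_i)$ be the wave function of $u$ at $\lambda_i$ that decays as $y\to+\infty$. Define the double Wronskian
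$$\tau_{k,l}=\det\big[\lambda_i\beta_i,\ \lambda_i\partial_y\beta_i,\dots,\lambda_i\partial_y^{k-1}\beta_i,\ \alpha_i,\ \partial_s\alpha_i,\dots,\partial_s^{l-1}\alpha_i\big]_{1\le i\le k+l}.$$

We argue as in Crum's theorem [19]. Let $(\alpha^{i,j},\beta^{i,j})$ be the image of a wave function after $i$ space steps and $j$ time steps. In what follows, all combinations have coefficients independent of $\lambda$.

By (18), $\beta^{i,0}$ is $a_0\cdots a_{i-1}\partial_y^i\beta$ plus a combination of lower derivatives. Also $\alpha^{k,0}-\alpha$ is a combination of the $\lambda\beta^{i,0}$ with $i<k$, and $\partial_s(\lambda\beta^{i,0})$ is a multiple of $\alpha^{i,0}$. Hence $\alpha^{k,j}$ is $b_0\cdots b_{j-1}\partial_s^j\alpha$ plus a combination of the preceding columns.

Up to a constant factor, $\tau_{k,l}$ is therefore the determinant with columns
$$\lambda\beta^{0,0},\ \dots,\ \lambda\beta^{k-1,0},\ \alpha^{k,0},\ \dots,\ \alpha^{k,l-1}.$$
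Each step preserves decay as $y\to+\infty$. It annihilates exactly the decaying wave function at its own $\lambda$; for time steps this uses Lemma 1. So the matrix is triangular. Its diagonal entries are nonzero multiples of the functions (10) and (11) of the successive steps.

Finally, (10) and (11) give
$$\tilde x-x=-2\partial_s\ln|\beta|,\qquad\hat x-x=-2\partial_s\ln|\alpha|-2/b.$$
Summing over the steps proves the following.

**Proposition 2 (the determinant solution).** *The determinant $\tau_{k,l}$ never vanishes, and*
$$x_{k,l}=\Big[x-2\partial_s\ln|\tau_{k,l}|\Big]_{y=s=0}-2\sum_{j<l}\frac1{b_j},\qquad w_{k,l}=\Big[w-2\partial_s^2\ln|\tau_{k,l}|\Big]_{y=s=0}.\tag{25}$$

Through (6), these are rational functions of the $k+l$ values $\sigma_+(\lambda_i)$ of the Weyl function of the initial data. Their coefficients are determined by the derivatives of $u$ at the origin.

## 5. Convergence on the whole plane

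### 5.1. The error of one step

By (8), uniformly on $\mathcal O$ and on the plane,
$$\begin{aligned}
\tilde x&=x+2a\psi^2+2a^2\psi\psi_y+O(a^3)=x(y+a,s)+O(a^3),\\
\hat x&=x+bw+\tfrac12b^2w_s+O(b^3)=x(y,s+b)+O(b^3).
\end{aligned}\tag{26}$$
These relations may be differentiated in $s$, so the same estimates hold for $w$.

For higher order we use Yoshida's subdivision [14]:
$$A^{(1)}_h=A_h,\qquad A_h^{(n+1)}=A^{(n)}_{\gamma h}A^{(n)}_{(1-2\gamma)h}A^{(n)}_{\gamma h},\qquad\gamma=\frac1{2-2^{1/(2n+1)}}.\tag{27}$$
We define $B^{(n)}_h$ in the same way.

Let $\mathcal F$ be the space of functions on $\mathcal O$ spanned by $x$ and the differential polynomials in $\psi,V,w$, all evaluated at the origin. By section 2.2, each $F\in\mathcal F$ has an expansion
$$F(A_au)\sim\sum_{j\ge0}a^j(P_jF)(u),\qquad P_jF\in\mathcal F,$$
which is uniform on $\mathcal O$. The coefficients are unique, so the $P_j$ are linear operators on $\mathcal F$. We have $P_0=1$ and $P_1=\partial_y$, and all $P_j$ commute with $\partial_y$.

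Compositions of steps correspond to products of these formal series. Since $A_{-a}=A_a^{-1}$, the logarithm of $\sum a^jP_j$ is odd in $a$. The same holds for each symmetric composition (27).

Suppose the logarithm for $A_h^{(n)}$ is $h\partial_y+h^{2n+1}Y+\cdots$. Then $Y$ commutes with $\partial_y$. For $A_h^{(n+1)}$, the coefficient of $h^{2n+1}$ is
$$\big(2\gamma^{2n+1}+(1-2\gamma)^{2n+1}\big)Y=0,$$
and that of $h^{2n+2}$ vanishes by parity. Translation by $h$ has the series $e^{h\partial_y}$.

By induction, if $S$ is $A_h^{(n)}$ or $B_h^{(n)}$ and $T$ is the corresponding translation, then
$$|F(Su')-F(Tu')|\le C_n|h|^{2n+1}\qquad\text{for all }u'\in\mathcal O,\quad F=x,w.\tag{28}$$

### 5.2. The global error

Let $S_1,\dots,S_N$ be the steps leading from $(0,0)$ to $(k,l)$. Let $h_1,\dots,h_N$ be their sizes and $T_1,\dots,T_N$ the corresponding translations. Put
$$U_j=T_N\cdots T_{j+1}S_j\cdots S_1u,\qquad U_j'=T_N\cdots T_{j+1}S_{j-1}\cdots S_1u\in\mathcal O.$$
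Then $F(U_0)$ is the exact value and $F(U_N)$ is the lattice value.

Since $S_j$ commutes with translations, $U_j=S_jU_j'$ and $U_{j-1}=T_jU_j'$. Thus (28) gives
$$|F(U_j)-F(U_{j-1})|\le C_n|h_j|^{2n+1}.$$
No Lipschitz constant of any flow enters. Summing over $j$ proves our main result.

**Theorem (the global error estimate).** *Let $u$ be an admissible solution and $n\ge1$. There are $h_0,C>0$, depending only on $n$, $R$ and $E_0$, with the following property. Take any mesh with $y_0=s_0=0$ and $0<|a_k|,|b_l|\le h_0$, and subdivide each step by (27) if $n>1$. Then the lattice solution exists on all of $\mathbb Z^2$. At every node of the original mesh,*
$$|x_{k,l}-x(y_k,s_l)|+|w_{k,l}-w(y_k,s_l)|\le C\Big(\sum_i|a_i|^{2n+1}+\sum_j|b_j|^{2n+1}\Big),\tag{29}$$
*where the sums run over the steps from $0$ to $k$ and from $0$ to $l$.*

For the uniform mesh of [1], the bound with $n=1$ is $C(a^2|y_k|+b^2|s_l|)$. Applying it to the time translates of $u$, we see that the semi-discrete scheme has error at most $Ca^2|y_k|$ for all time.

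Now take
$$a_k=h(1+h|k|)^{-\nu},\qquad b_l=h(1+h|l|)^{-\nu},\qquad\frac1{2n+1}<\nu<1.\tag{30}$$
The sums of the steps diverge, so the mesh extends over the whole plane. The sums in (29) are $O(h^{2n})$ by comparison with an integral. This gives the following.

**Corollary (uniform convergence).** *On the mesh (30),*
$$\sup_{(k,l)\in\mathbb Z^2}\Big(|x_{k,l}-x(y_k,s_l)|+|w_{k,l}-w(y_k,s_l)|\Big)\le Ch^{2n}.$$

Time $T$ is reached in $O\big(h^{-1}(1+T)^{1/(1-\nu)}\big)$ steps. The exponent can be made arbitrarily close to $1$ by increasing $n$.

The corollary places every computed point $(x_{k,l},w_{k,l})$ within $Ch^{2n}$ of the exact wave profile, also at cusps. If there are no cusps, $z=q/\psi$ is a global solution of $z_s=w-z^2$. Then $|w_x|=2|z|\le2\|w\|^{1/2}$. In that case the same bound holds for the difference between $w_{k,l}$ and the solution of (1) at $x=x_{k,l}$, $t=s_l$.

### 5.3. The scheme as an initial value problem

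Row $0$ is computed from the initial data by (16). We show that (24) then determines all other rows, without reference to the exact solution.

Assume that $y_k\to\pm\infty$ as $k\to\pm\infty$, and that for some $\Lambda$
$$\sum_{i=k}^{m-1}|a_i|\le\Lambda(1+y_m-y_k)\qquad(k<m).$$
This holds for (30) and its subdivisions. We take $h_0$ small in terms of $\Lambda$. By (5), and by (29) applied to $u_{k,l}$, every row satisfies
$$x_m-x_k\ge c(y_m-y_k)-C.$$

Let $v'_k$ be another solution of (24) for the same row, let $\hat\psi_k'$ be given by (21), and put $d_k=v_k'-v_k$. Subtraction gives
$$d_k\big(1+a_kb\,\psi_k\hat\psi'_{k+1}\big)=d_{k+1}\big(1-a_kb\,\hat\psi_k\psi_{k+1}\big).$$
As long as $|v'_{k+1}|\le1$, this means
$$d_k=d_{k+1}\exp\big(-b\delta_k+O(|a_k|b^2)\big).$$
For $b>0$, multiplying these factors gives, with a smaller $c$,
$$|d_k|\le2|d_m|\,e^{-cb(y_m-y_k)}.$$

Letting $m\to\infty$, we see that $v_k$ is the only solution of (24) with $\sup_k|v_k|\le1$. If we start from $v_m'=0$, then $d_m=O(b)$, so the bound $|v_k'|\le1$ persists. The explicit sweep from $m$ to the left therefore converges to $v_k$, exponentially in $y_m-y_k$. For $b<0$ the sweep runs to the right.

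### 5.4. Sharpness

The one-cuspon with parameter $p>0$ is
$$\psi=\tanh\theta,\qquad w=-\frac2{p^2}\operatorname{sech}^2\theta,\qquad x=2y-\frac2p\tanh\theta,\qquad\theta=py+\frac sp+\theta_0.$$
The function $\beta$ in (10) is proportional to $e^{-y/a}(1+ap\tanh\theta)$ on each horizontal line. Hence
$$\tilde\psi=\frac{\tanh\theta+ap}{1+ap\tanh\theta}.$$
So $A_a$ adds $\operatorname{artanh}(ap)$ to $\theta$, and $B_b$ adds $\operatorname{artanh}(b/p)$.

For positive steps and $k,l\ge0$, the phase error is
$$\Theta=\sum_i\big(\operatorname{artanh}(a_ip)-a_ip\big)+\sum_j\Big(\operatorname{artanh}\frac{b_j}p-\frac{b_j}p\Big)\ge\frac{p^3}3\sum_ia_i^3+\frac1{3p^3}\sum_jb_j^3.$$
The largest error in $w_{k,l}$ over all $\theta_0$ is at least $c\min(1,\Theta)$. The constant in (2) does not depend on $\theta_0$.

So (2) cannot be improved for positive steps. On such meshes, uniform convergence for all translates of the cuspon holds if and only if $\sum a_i^3+\sum b_j^3\to0$. In particular it fails on uniform meshes.

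## 6. Concluding remarks

We have solved the integrable discretizations of the SCHE for general data and variable steps, and bounded their error uniformly on the whole plane. Two facts make this possible. The lattice steps commute with the exact flow, so the local errors only add up. The steps also preserve the reflection coefficient, so the size of each local error is controlled independently of the number of steps taken.

The result has three limitations.

- The initial row is obtained by Darboux transformations, which keep the spectral data exact. We make no claim of uniform accuracy for pointwise sampling or in the presence of rounding errors.
- For periodic data, existence and boundedness of the solution are proved above. For decaying data, boundedness is an assumption, which we have checked only for $N$-cuspons.
- Momentum that changes sign lies outside the parametrization (3), as it does in [1].

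It would be interesting to carry the argument over to the Camassa–Holm and two-component schemes of [4–6].
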